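\documentclass{llncs}

\usepackage{microtype}
\usepackage{amssymb, amsmath}

\title{Tight Approximation Thresholds for the Revenue Maximization Problem with Sharp Demands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study envy-free revenue maximization in a market with $m$ indivisible items, where each buyer $i$ accepts either exactly $d_i$ items or none. Valuations are related if the benefit of an item to a buyer is the product of the item's quality and the buyer's value, and unrelated if it is arbitrary. Bil\`o, Flammini and Monaco gave a simple $m$-approximation algorithm and proved that a factor $O(m^{1-\epsilon})$ is {\sf NP}-hard to achieve. We raise their lower bound to $m-m^{\epsilon}$, for every $0<\epsilon<1$ and already for related valuations. Hence, not even the leading constant of their algorithm can be improved. We then determine the second-order term. For related valuations, we achieve a factor $m-c\log m$ in polynomial time for every constant $c$, and we rule out a factor $m-\omega(\log m)$ under the Exponential Time Hypothesis. For unrelated valuations, we achieve a factor $m-c$ for every constant $c$, and we rule out a factor $m-g(m)$ for every computable, non-decreasing and unbounded function $g$, unless ${\sf FPT}={\sf W[2]}$.
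\end{abstract}

\section{Introduction}

A seller who posts prices must take into account all of her potential customers, including those she does not intend to serve. If some customer finds an attractive bundle at the posted prices and does not obtain it, the sale is unfair. Envy-free pricing asks for the largest revenue that can be raised when every customer receives what she likes best at the given prices.

We consider this question for buyers with {\em sharp demands}: buyer $i$ needs exactly $d_i$ of the $m$ items on sale, as happens to an advertiser whose commercial occupies a fixed number of slots. Her benefit from item $j$ is $v_{ij}$, and benefits are additive. Valuations are {\em related} when $v_{ij}=v_iq_j$, where $v_i$ is the value of the buyer and $q_j$ is the quality of the item, and {\em unrelated} when no such restriction is imposed.

Sharp demands make it difficult to sell many items. A buyer with a large demand is irrelevant as long as few items are on offer, but she constrains the prices as soon as there are enough items to fill her bundle, even if she can never be served. The seller can avoid this difficulty by serving a single buyer, at the cost of a factor $m$ in the revenue. In this paper, we determine how much better an efficient algorithm can do.

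\medskip
\noindent{\bf Related Work.}
The algorithmic study of envy-free pricing began with Guruswami et al.~\cite{GHKKKM05}, who gave a logarithmic approximation and an {\sf APX}-hardness proof for unit demands. Stronger conditional lower bounds are due to Briest~\cite{B08}. Cheung and Swamy~\cite{CS08} used linear programming duality to price items in limited supply for single-minded buyers.

Our model is that of Chen, Deng, Goldberg and Zhang~\cite{CDGZ16}. For related valuations, they proved {\sf NP}-hardness with three buyers, and solved the problem in polynomial time when demands are bounded by a constant. The work closest to ours is by Bil\`o, Flammini and Monaco~\cite{BFM17}. They showed that, for related valuations and every $\epsilon>0$, no $O(m^{1-\epsilon})$-approximation exists unless ${\sf P}={\sf NP}$, and they gave an $m$-approximation for unrelated valuations. For the subclass of so-called proper instances, they established a tight factor of $2$. Other papers deal with different models, such as consecutive demands~\cite{DGSTZ13}, identical items~\cite{MSZ15}, and markets from which the seller may exclude buyers~\cite{BFMM22}.

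As far as we know, the bounds of \cite{BFM17} are the best available ones for general instances, under either kind of valuations. They identify the exponent of $m$, but they leave open whether factors such as $m/2$, $m/\log m$ or $m/2^{\sqrt{\log m}}$ can be achieved.

\medskip
\noindent{\bf Our Contribution.}
We show that none of these factors is achievable. For related valuations and every $0<\epsilon<1$, approximating the optimal revenue within $m-m^\epsilon$ is {\sf NP}-hard. Under the Exponential Time Hypothesis ({\sf ETH}), the same reduction excludes every factor $m-\omega(\log m)$ (Theorem~\ref{thm:relhard}). This bound is tight: for every constant $c$, we give a polynomial time $(m-c\log m)$-approximation algorithm (Theorem~\ref{thm:relalg}).

Unrelated valuations turn out to be harder. A second reduction excludes a factor $m-g(m)$ for every computable, non-decreasing and unbounded $g$, unless ${\sf FPT}={\sf W[2]}$, and shows that the factor $m-m^\epsilon$ is {\sf NP}-hard in the strong sense (Theorem~\ref{thm:unrelhard}). This is again tight, since a factor $m-c$ is achievable for every constant $c$ (Theorem~\ref{thm:unrelalg}). As {\sf ETH} implies ${\sf FPT}\neq{\sf W[2]}$ (see~\cite{CFK15}), under this single hypothesis the approximation thresholds are
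$$m-\Theta(\log m)\ \textrm{ for related valuations},\qquad m-\Theta(1)\ \textrm{ for unrelated ones}.$$

From \cite{BFM17} we take the idea of using two losing buyers to constrain a sum of qualities from both sides. In their reduction, however, many items can be sold even when the answer is negative, and this costs a factor polynomial in the number of partitioned integers. In ours, at most one valuable item can then be sold. To obtain this, we use a chain of $\Theta(m)$ buyers, in which the buyer of demand $t+1$ blocks the buyer of demand $t$, whereas five buyers suffice for the bound of \cite{BFM17}.

\section{Model and Preliminaries}

For a positive integer $k$, let $[k]=\{1,\ldots,k\}$. An instance of the {\em Revenue Maximization Problem with Sharp Multi-Demands} ({\sf RMPSD}) consists of a set $M=[m]$ of items and a set $N$ of $n$ buyers. Buyer $i$ has a demand $d_i\in[m]$ and a rational valuation $v_{ij}\geq 0$ for each item $j$. We assume that some valuation is positive. A {\em bundle for $i$} is a set of exactly $d_i$ items. In the related case, $v_{ij}=v_iq_j$ with $v_i,q_j>0$, and buyers and items are indexed by non-increasing value and quality, respectively.

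An {\em allocation vector} $\bf X$ gives pairwise disjoint sets $X_i\subseteq M$ to the buyers, where $X_i$ is either a bundle for $i$, in which case $i$ is a {\em winner}, or the empty set, in which case $i$ is a {\em loser}. The set of sold items is $M({\bf X})=\bigcup_i X_i$. A {\em price vector} $\bf p$ has an entry $p_j\in(0,\infty]$ for each item, and a pair $({\bf X},{\bf p})$ is an {\em outcome}.

For quantities indexed by items, we abbreviate sums by writing, for instance, $p(T)=\sum_{j\in T}p_j$ and $v_i(T)=\sum_{j\in T}v_{ij}$. The utility of buyer $i$ for item $j$ is $u_{ij}({\bf p})=v_{ij}-p_j$. Her utility for a set $T$ is $u_i(T,{\bf p})=v_i(T)-p(T)$, and her {\em average utility} for $T\neq\emptyset$ is $\overline{u}_i(T,{\bf p})=u_i(T,{\bf p})/|T|$. We omit $\bf p$ when no confusion can arise.

\begin{definition}
An outcome $({\bf X},{\bf p})$ is envy-free if, for each buyer $i$, we have $u_i(X_i)\geq 0$ and $u_i(X_i)\geq u_i(T)$ for every bundle $T$ for $i$.
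\end{definition}

The goal is to find an envy-free outcome maximizing $rev({\bf X},{\bf p})=p(M({\bf X}))$. An $r$-approximation algorithm returns an envy-free outcome whose revenue is at least $1/r$ times that of any envy-free outcome. Factors depending on $m$ are understood to hold for all sufficiently large $m$.

We always assume that unsold items have infinite price, which affects neither envy-freeness nor revenue. Two immediate properties of envy-free outcomes will be used throughout. First, $rev({\bf X},{\bf p})\leq\sum_i v_i(X_i)$. Second, $u_{ij}\geq u_{ij'}$ whenever $j\in X_i$ and $j'\notin X_i$.

Our linear programs have one constraint for each buyer and each bundle. Since a best bundle for a buyer can be found by sorting, they are solvable in polynomial time by the ellipsoid method~\cite{GLS88}, as already exploited in~\cite{CDGZ16}.

We close the section with two known lemmas, whose short proofs we include for completeness.

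\begin{lemma}[\cite{CDGZ16,BFM17}]\label{lem:known}
Let $({\bf X},{\bf p})$ be an envy-free outcome for related valuations, let $i$ be a winner, and let $v_{i'}>v_i$.
\begin{enumerate}
\item[(a)] If $j\in X_i$ and $j'\in X_{i'}$, then $q_{j'}\geq q_j$.
\item[(b)] If $d_{i'}\leq d_i$, then $i'$ is a winner.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), adding $u_{ij}\geq u_{ij'}$ and $u_{i'j'}\geq u_{i'j}$ gives $(v_{i'}-v_i)(q_{j'}-q_j)\geq 0$. For (b), let $T$ consist of the $d_{i'}$ items of $X_i$ with the highest utility for $i$. Then $u_{i'}(T)>u_i(T)\geq 0$, so $i'$ cannot be a loser.\qed
\end{proof}

Let $R$ be the maximum of $v_i(T)/d_i$ over all buyers $i$ and bundles $T$ for $i$. Algorithm {\sf best} of \cite{BFM17} takes a pair $(i,T)$ attaining the maximum and sells only $T$, to buyer $i$, at price $R$ per item.

\begin{lemma}[\cite{BFM17}]\label{lem:best}
Algorithm {\sf best} returns an envy-free outcome of revenue at least $rev({\bf X},{\bf p})/|M({\bf X})|$, for every envy-free outcome $({\bf X},{\bf p})$ selling some item.
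\end{lemma}

\begin{proof}
At price $R$, no bundle gives positive utility to any buyer, and the winner has utility zero. The revenue is at least $R$, while $rev({\bf X},{\bf p})\leq\sum_iv_i(X_i)\leq R\,|M({\bf X})|$.\qed
\end{proof}

\section{A Pricing Scheme for Instances with a Dominant Buyer}

We say that buyer $1$ is {\em dominant} if $d_1=1$ and $v_{1j}>v_{ij}$ for every buyer $i\neq 1$ and every item $j$. In this section, we assume that buyer $1$ is dominant and show how to obtain envy-free outcomes with only two winners. The scheme raises prices uniformly, in the spirit of the reserve prices of~\cite{GHKKKM05}. It will be used in both reductions and in the algorithm for related valuations.

Given a price vector $\bf p$, let $\mu({\bf p})$ be the maximum of $\overline{u}_i(T,{\bf p})$ over all buyers $i\neq 1$ and all bundles $T$ for $i$. A pair $(b,T)$ attaining this maximum is {\em critical}.

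\begin{lemma}\label{lem:scheme}
Let $\bf p$ be a price vector with $\mu({\bf p})\geq 0$, let $x$ be an item maximizing $u_{1x}({\bf p})$, and let $(b,T)$ be a critical pair with $x\notin T$. Define
$$\widehat{p}_j=\begin{cases}p_j+\mu({\bf p}) & \textrm{if } j\in T\cup\{x\},\\ \infty & \textrm{otherwise.}\end{cases}$$
Then selling $x$ to buyer $1$ and $T$ to buyer $b$ at prices $\widehat{\bf p}$ is an envy-free outcome, in which $b$ has utility zero.
\end{lemma}

\begin{proof}
Every average utility decreases by at least $\mu({\bf p})$. Hence no buyer $i\neq 1$ has a bundle of positive utility, while $u_b(T,\widehat{\bf p})=0$. Item $x$ is still a best item for buyer $1$, and her utility is positive because $u_{1x}({\bf p})\geq\overline{u}_1(T,{\bf p})>\overline{u}_b(T,{\bf p})=\mu({\bf p})$.\qed
\end{proof}

\begin{lemma}\label{lem:two}
Let $({\bf X},{\bf p})$ be an envy-free outcome selling at least two items. Then $X_1=\{x\}$ for some item $x$. Moreover, for some winner $b\neq 1$, there is an envy-free outcome which sells only $x$ to buyer $1$ and $X_b$ to buyer $b$, at prices not lower than $\bf p$, and gives utility zero to $b$.

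For related valuations, $x$ has maximum quality and maximum price $p_x$ in $M({\bf X})$, and $b$ can be chosen so that $X_b$ contains an item of maximum quality in $M({\bf X})\setminus\{x\}$.
\end{lemma}

\begin{proof}
Some buyer $i\neq 1$ is a winner, and she owns an item $j$ with $u_{ij}\geq 0$. Thus $u_{1j}>0$, so buyer $1$ wins an item $x$, which maximizes her utility. Let $b$ maximize $\overline{u}_b(X_b)$ among the winners other than $1$. By envy-freeness, $(b,X_b)$ is critical and $\mu({\bf p})\geq 0$. The first claim follows from Lemma~\ref{lem:scheme}.

Now let the valuations be related. If $j\in X_i$ with $i\neq 1$, then $q_x\geq q_j$ by Lemma~\ref{lem:known}(a), and $u_{ij}\geq u_{ix}$ gives $p_x-p_j\geq v_i(q_x-q_j)\geq 0$. Next, consider distinct winners $i,i'$ with $v_i\geq v_{i'}$. For all $j\in X_i$ and $j'\in X_{i'}$, we have $u_{ij}\geq u_{ij'}\geq u_{i'j'}$, so $\overline{u}_i(X_i)\geq\overline{u}_{i'}(X_{i'})$. Therefore, $b$ can be any buyer of maximum value among the winners other than $1$. By Lemma~\ref{lem:known}(a), one of these buyers owns an item of maximum quality in $M({\bf X})\setminus\{x\}$.\qed
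\end{proof}

\section{Results for Related Valuations}

In this section, we first prove our main lower bound, and then give an algorithm which matches its second-order term.

\subsection{Inapproximability Result}

In the {\sf Balanced Partition} problem, we are given $2k$ positive integers $a_1,\ldots,a_{2k}$ of sum $2A$, and we must decide whether some $k$ of them have sum $A$. An instance of {\sf Partition} with $k$ numbers is turned into an equivalent instance of this problem by adding $1$ to each number and appending $k$ numbers equal to $1$; a similar padding is used in~\cite{BFM17}.

{\sf Partition} is {\sf NP}-complete~\cite{K72}. Moreover, {\sf ETH} implies that, for some $\sigma>0$, its instances $I$ with $k$ numbers cannot be decided in time $2^{\sigma k}|I|^{O(1)}$, where $|I|$ is the encoding length. This follows from the sparsification lemma~\cite{IPZ01} and a reduction from {\sf 3-SAT} producing linearly many numbers; see~\cite{JLL16}. Both facts thus hold for {\sf Balanced Partition} as well.

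Fix an instance $I$ of {\sf Balanced Partition} with $k\geq 4$, and any integer $m\geq(k+2)^2$. Define
$$L=m-2k-1,\qquad D=L+k,\qquad \Lambda=4^mA,\qquad Q=(L-1)\Lambda+(m+1)A,$$
and note that $L-1>(k+1)^2$. We build an instance $I'$ of the {\sf RMPSD} with $m$ items: $L$ {\em large} items of quality $\Lambda$, one {\em medium} item of quality $mA$, and $2k$ {\em small} items of qualities $a_1,\ldots,a_{2k}$.

Buyers are named after their demands. The set of buyers is $\{1\}\cup\{k+1,\ldots,m\}$, and buyer $t$ has demand $t$ and value $v_t=2-\delta_t$, where
$$\delta_t=\begin{cases}
0 & \textrm{if } t=1,\\[1mm]
\dfrac{k+1}{(m+1)A} & \textrm{if } t=k+1,\\[3mm]
2^{D-t}\,m\,\dfrac{D}{Q} & \textrm{if } k+1<t<D,\\[3mm]
\dfrac{D}{Q} & \textrm{if } t=D,\\[3mm]
2^{D+1-t}\,\dfrac{D+1}{Q+\Lambda} & \textrm{if } D<t\leq m.
\end{cases}$$
The instance $I'$ can be constructed in time polynomial in $m$ and $|I|$. The intended winners are $1$ and $D$. Buyers $k+1$ and $D+1$ check the small items given to buyer $D$, and the remaining buyers complete the blocking chain.

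Let $\gamma=\delta_D-\delta_{D+1}$. The next lemma collects the estimates that we need.

\begin{lemma}\label{lem:numbers}
The following inequalities hold:
\begin{enumerate}
\item[(i)] $1<\delta_D\Lambda<1+\frac{k+1}{L-1}<2$;
\item[(ii)] $0<\gamma\Lambda<\frac{k+1}{L(L-1)}$;
\item[(iii)] $\delta_t\geq 2\delta_{t+1}$ for each $k+1\leq t<m$ with $t\neq D$;
\item[(iv)] $L\delta_D<\delta_{k+1}<\frac{1}{2A}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(L-1)\Lambda<Q<L\Lambda$ and $D=(L-1)+(k+1)$, which give (i). They also give $0<D\Lambda-Q<(k+1)\Lambda$, and (ii) follows because $\gamma=\frac{D\Lambda-Q}{Q(Q+\Lambda)}$. Claim (iii) is immediate from the definition when $t>k+1$. For $t=k+1$, using (i) and $2^m>m(m+1)$, we get
$$2\delta_{k+2}=2^{L-1}m\,\delta_D<\frac{2^Lm}{\Lambda}<\frac{m}{2^mA}<\delta_{k+1}.$$
This also proves the first inequality of (iv). The second one follows from $2(k+1)<m+1$.\qed
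\end{proof}

In particular, all values lie in $(1,2]$ and are strictly decreasing in $t$, so buyer $1$ is dominant. Given a price vector, we write $w_j=u_{1j}=2q_j-p_j$. Then, for every buyer $t$ and every set $E$ of sold items,
\begin{equation}\label{eq:w}
u_t(E)=w(E)-\delta_t\,q(E).
\end{equation}

\begin{lemma}\label{lem:yes}
If $I$ has a positive answer, then $I'$ has an envy-free outcome of revenue greater than $2L\Lambda$.
\end{lemma}

\begin{proof}
Give one large item to buyer $1$. Give buyer $D$ the other $L-1$ large items, the medium item, and $k$ small items of total quality $A$, so that $q(X_D)=Q$. Set $p_j=2q_j-1>0$ for each of the $D+1$ sold items. Buyer $1$ has utility $1$ for every sold item. By (\ref{eq:w}), buyer $t$ has utility $t-\delta_tq(E)$ for a bundle $E$ of sold items. We examine the buyers $t\neq 1$ in turn.
\begin{itemize}
\item If $t=k+1$, then $q(E)\geq(m+1)A$, so the utility is at most $0$.
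\item If $k+1<t<D$, then $E$ contains a large item. By Lemma~\ref{lem:numbers}(i), $\delta_tq(E)\geq m\delta_D\Lambda>m$, so the utility is negative.
\item If $t=D$, then $q(E)\geq Q$, so the utility is at most $0$, with equality for $E=X_D$.
\item If $t=D+1$, then $q(E)=Q+\Lambda$, so the utility is $0$.
\item If $t>D+1$, there is no bundle of sold items.
\end{itemize}
Hence the outcome is envy-free. Its revenue is
$$2(Q+\Lambda)-(D+1)=2L\Lambda+2(m+1)A-(D+1),$$
which exceeds $2L\Lambda$.\qed
\end{proof}

The next three lemmas show that selling just two large items already requires a solution to $I$.

\begin{lemma}\label{lem:chain}
If some envy-free outcome for $I'$ sells at least two large items, then there is an envy-free outcome whose only winners are $1$ and $D$, in which buyer $1$ gets a large item and buyer $D$ has utility zero.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:two} gives an envy-free outcome with two winners, $1$ and $b$, in which buyer $1$ gets a large item $x$, and buyer $b$ gets, with utility zero, a bundle $T$ containing a large item. By (\ref{eq:w}), $w(T)=\delta_bq(T)>0$. Since $w_x\geq w_j$ for each $j\in T$, we also have $w_x>0$.

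As $b+1$ items are sold, buyer $b+1$ exists, and she is a loser. Using $\Lambda\leq q(T)$, we obtain
$$0\geq u_{b+1}(T\cup\{x\})=\delta_bq(T)+w_x-\delta_{b+1}(q(T)+\Lambda)>(\delta_b-2\delta_{b+1})\,q(T).$$
By Lemma~\ref{lem:numbers}(iii), this forces $b=D$.\qed
\end{proof}

Fix an outcome as in the conclusion of Lemma~\ref{lem:chain}. Let $X_1=\{x\}$, $T=X_D$ and $\Delta=Q-q(T)$. Since buyer $D$ has utility zero,
\begin{equation}\label{eq:wT}
w(T)=\delta_Dq(T)=D-\delta_D\Delta.
\end{equation}
Since buyer $D+1$ is a loser, $w(T)+w_x\leq\delta_{D+1}(Q+\Lambda-\Delta)=D+1-\delta_{D+1}\Delta$. Subtracting (\ref{eq:wT}), and recalling that $x$ is a best item for buyer $1$, we get
\begin{equation}\label{eq:cap}
w_j\leq w_x\leq 1+\gamma\Delta\qquad\textrm{for each } j\in T.
\end{equation}

\begin{lemma}\label{lem:count}
The bundle $T$ consists of $L-1$ large items, the medium item and $k$ small items.
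\end{lemma}

\begin{proof}
The bundle has $L+k$ items, of which at most $L-1$ are large and at most one is medium. It is therefore enough to show that the set $T_s$ of its small items has size at most $k$.

Suppose that $|T_s|\geq k+1$. Buyer $k+1$ is a loser, so $w(E)\leq\delta_{k+1}q(E)$ for each $E\subseteq T_s$ of size $k+1$. Averaging over all these sets and using Lemma~\ref{lem:numbers}(iv), we get
$$w(T_s)\leq\delta_{k+1}q(T_s)\leq 2A\,\delta_{k+1}<1.$$
Let $\ell\leq L-1$ be the number of large items in $T$. Only $2k+1$ items are not large, so $L-\ell\leq k+1$. Hence
$$\Delta\leq Q-\ell\Lambda<(L-\ell)\Lambda\leq(k+1)\Lambda.$$
By Lemma~\ref{lem:numbers}(ii) and $(k+1)^2<L-1$, it follows that $\gamma\Delta<1/L$. Applying (\ref{eq:cap}) to the at most $\ell+1$ items of $T\setminus T_s$ gives
$$w(T)<(\ell+1)\left(1+\frac 1L\right)+1\leq\ell+3.$$
On the other hand, (\ref{eq:wT}) and Lemma~\ref{lem:numbers}(i) give
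$$w(T)>L+k-(L-\ell)\left(1+\frac{k+1}{L-1}\right)\geq\ell+k-\frac{(k+1)^2}{L-1}>\ell+k-1.$$
The two bounds contradict each other because $k\geq 4$.\qed
\end{proof}

\begin{lemma}\label{lem:sum}
The $k$ small items of $T$ have total quality $A$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:count}, their total quality is $A-\Delta$, so we have to prove that $\Delta=0$. From (\ref{eq:wT}) and (\ref{eq:cap}) we get $D-\delta_D\Delta\leq D(1+\gamma\Delta)$. Since $\delta_D,\gamma>0$, this implies $\Delta\geq 0$.

Let $E$ consist of the medium item and the small items of $T$. It is a bundle for the loser $k+1$, of total quality $(m+1)A-\Delta$, so $w(E)\leq k+1-\delta_{k+1}\Delta$. Applying (\ref{eq:cap}) to the large items of $T$, we obtain
$$D-\delta_D\Delta=w(T)\leq(L-1)(1+\gamma\Delta)+k+1-\delta_{k+1}\Delta,$$
that is, $\left(\delta_{k+1}-\delta_D-(L-1)\gamma\right)\Delta\leq 0$. The coefficient of $\Delta$ is positive, by $\gamma<\delta_D$ and Lemma~\ref{lem:numbers}(iv). Thus $\Delta\leq 0$.\qed
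\end{proof}

By Lemmas~\ref{lem:chain}--\ref{lem:sum}, if $I$ has a negative answer, every envy-free outcome for $I'$ sells at most one large item. Its revenue is then at most
$$2\left(\Lambda+(m+2)A\right)<2\Lambda\left(1+\frac 1m\right)<\frac{2L\Lambda}{L-1}.$$
If $I$ has a positive answer, then by Lemma~\ref{lem:yes} an $(L-1)$-approximate outcome has revenue greater than $\frac{2L\Lambda}{L-1}$. Therefore, {\em approximating $I'$ within $L-1=m-(2k+2)$ decides $I$.} It only remains to choose $m$.

\begin{theorem}\label{thm:relhard}
For the {\sf RMPSD} with related valuations, the following hold.
\begin{enumerate}
\item[(a)] For every $0<\epsilon<1$, there is no polynomial time $(m-m^\epsilon)$-approximation algorithm, unless ${\sf P}={\sf NP}$.
\item[(b)] For every function $g(m)=\omega(\log m)$, there is no polynomial time $(m-g(m))$-approximation algorithm, unless {\sf ETH} fails.
\end{enumerate}
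\end{theorem}

\begin{proof}
We may assume that $k$ exceeds any fixed constant, since smaller instances can be solved by enumeration.

For (a), take $m=(2k+2)^{\lceil 1/\epsilon\rceil}$. Then $m$ is polynomial in $k$, $m\geq(k+2)^2$ and $m^\epsilon\geq 2k+2$. An $(m-m^\epsilon)$-approximation algorithm would thus decide $I$ in polynomial time.

For (b), suppose that such an algorithm exists. Constructing $I'$ and running the algorithm takes time $O((m|I|)^C)$ for some constant $C$. Given any $\sigma>0$, take $m=\lceil 2^{\sigma k/C}\rceil$. For large $k$, we have $m\geq(k+2)^2$ and $g(m)\geq 2k+2$. Hence $I$ is decided in time $2^{\sigma k}|I|^{O(1)}$, contradicting {\sf ETH}.\qed
\end{proof}

\subsection{The Approximation Algorithm}

In the above reduction, the hard choice concerns items of low quality. We now show that this is unavoidable: once the low-quality items to be sold are known, the factor $m$ can be beaten.

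Fix a parameter $g$ with $1\leq g\leq m/8$. We scale values and qualities so that $v_1=q_1=1$. Then $rev({\bf X},{\bf p})\leq q(M({\bf X}))\leq m$ for every envy-free outcome. An item $j$ is {\em high} if $q_j\geq 3/4$, and {\em low} otherwise. Instances in which buyer $1$ is not dominant will be easy to handle, so in the next two lemmas we assume that she is.

\begin{definition}
An envy-free outcome is good if it has exactly two winners, buyer $1$ and some buyer $b$, the bundle $X_b$ contains a high item, and $u_1(X_1)\leq 1/8$.
\end{definition}

In a good outcome, the item of buyer $1$ is also high, by Lemma~\ref{lem:known}(a). Moreover, $q_j-p_j=u_{1j}\leq 1/8$ for each item $j$. Hence every good outcome has revenue at least $2(3/4-1/8)=5/4$.

\begin{lemma}\label{lem:good}
If some envy-free outcome $({\bf X},{\bf p})$ has revenue greater than $m-g$, then there are fewer than $4g$ low items, and a good outcome exists.
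\end{lemma}

\begin{proof}
If there are $\ell$ low items, then $m-g<q(M)\leq m-\ell/4$, so $\ell<4g$.

The revenue exceeds $7m/8>1$, so at least two items are sold. Let $x$ and $b$ be given by Lemma~\ref{lem:two}. Since $x$ is a most expensive sold item, $p_x>7/8$ and $u_{1x}({\bf p})<1/8$. Some item of $M({\bf X})\setminus\{x\}$ is high, as otherwise the revenue would be at most $1+\frac 34(m-1)\leq 7m/8$. Thus $X_b$ contains a high item, and the two-winner outcome of Lemma~\ref{lem:two} is good.\qed
\end{proof}

Consider an allocation vector whose winners are $1$ and $b$, with $X_1=\{x\}$, and let $h$ be the number of high items in $X_b$. We call it {\em canonical} if these are the $h$ high items of $M\setminus\{x\}$ with the largest indices, and hence with the lowest qualities. A canonical allocation vector is determined by $x$, $b$ and the set of low items in $X_b$. The following lemma is the key step.

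\begin{lemma}\label{lem:canonical}
If a good outcome exists, then there is a good outcome whose allocation vector is canonical.
\end{lemma}

\begin{proof}
Take a good outcome $({\bf X},{\bf p})$ in which the demand $d_b$ of the second winner is minimum. Let $X_1=\{x\}$ and $T=X_b$. Obtain $T'$ from $T$ by replacing its $h\geq 1$ high items with the $h$ high items of $M\setminus\{x\}$ having the largest indices. Matching the high items in order of index, we get a bijection $\phi:T\cup\{x\}\to T'\cup\{x\}$ which fixes $x$ and the low items, and satisfies $q_{\phi(j)}\leq q_j\leq q_x$. Let $\Delta=q(T)-q(T')\geq 0$.

Define ${\bf p}'$ by $p'_{\phi(j)}=p_j-(q_j-q_{\phi(j)})$ for $j\in T\cup\{x\}$, with infinite prices elsewhere. These prices are positive: low items keep their prices, and for a high item $j$ we have $p'_{\phi(j)}=q_{\phi(j)}-u_{1j}({\bf p})\geq 5/8$. For each buyer $i$ and each $j\in T\cup\{x\}$,
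\begin{equation}\label{eq:move}
u_{i\phi(j)}({\bf p}')=u_{ij}({\bf p})+(1-v_i)(q_j-q_{\phi(j)}).
\end{equation}
Together with the envy-freeness of $({\bf X},{\bf p})$, equation (\ref{eq:move}) yields the following facts.
\begin{enumerate}
\item[(A)] Item $x$ is a best item for buyer $1$ at prices ${\bf p}'$, and $u_{1x}({\bf p}')\leq 1/8$.
\item[(B)] We have $u_{bj}({\bf p}')\geq u_{bx}({\bf p}')$ for each $j\in T'$. So $T'$ is a best bundle for $b$, and its average utility $\mu_0=\overline{u}_b(T',{\bf p}')$ satisfies $\mu_0\geq(1-v_b)\Delta/d_b\geq 0$.
\item[(C)] If $i\notin\{1,b\}$ and $E\subseteq T'\cup\{x\}$ is a bundle for $i$, then $u_i(E,{\bf p}')\leq(1-v_i)\Delta$. If, in addition, $E$ contains no high item of $T'$, then $u_i(E,{\bf p}')\leq 0$.
\end{enumerate}

We claim that there is a critical pair $(i,E)$ for ${\bf p}'$ such that $E\subseteq T'$ and $E$ contains a high item. If $\mu({\bf p}')=\mu_0$, then $(b,T')$ is such a pair. Otherwise, $\mu({\bf p}')>\mu_0\geq 0$. Let $(i,E)$ be any critical pair. Then $E\subseteq T'\cup\{x\}$, and $i\neq b$ by (B).

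Suppose first that $d_i=d_b+1$, so that $E=T'\cup\{x\}$. If $v_i\geq v_b$, then (C) and (B) give $\overline{u}_i(E,{\bf p}')\leq(1-v_i)\Delta/(d_b+1)\leq\mu_0$. If $v_i<v_b$, then (B) gives $\overline{u}_i(E,{\bf p}')\leq\overline{u}_b(E,{\bf p}')\leq\mu_0$. Both cases contradict $\mu({\bf p}')>\mu_0$.

Hence $d_i\leq d_b$. Since $i$ is a loser in $({\bf X},{\bf p})$, Lemma~\ref{lem:known}(b) implies $v_i\leq v_b$. For each $j\in T'$, we then have
$$u_{ij}({\bf p}')-u_{ix}({\bf p}')=u_{bj}({\bf p}')-u_{bx}({\bf p}')+(v_b-v_i)(q_x-q_j)\geq 0.$$
So, if $x\in E$, we can exchange it for an item of the non-empty set $T'\setminus E$, and the pair remains critical. We may thus assume that $E\subseteq T'$. As $u_i(E,{\bf p}')>0$, fact (C) shows that $E$ contains a high item. This proves the claim.

Now apply Lemma~\ref{lem:scheme} to ${\bf p}'$, $x$ and $(i,E)$. By (A) and the claim, the resulting outcome is good. The minimality of $d_b$ forces $|E|=d_b$, that is, $E=T'$. Hence its allocation vector is canonical.\qed
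\end{proof}

Given an allocation vector $\bf X$, we can decide in polynomial time whether some price vector makes it envy-free with revenue at least $5/4$, and find such a vector. Indeed, these requirements are linear in the prices of the sold items. We maximize the smallest price subject to them and check that the optimum is positive. Call this procedure ${\sf Test}({\bf X})$. Our algorithm is the following.

\medskip
\noindent ${\sf TwoWinners}({\sf input}\textrm{: instance }I,\textrm{ parameter }g,\ {\sf output}\textrm{: outcome})$:
\begin{enumerate}
\item If buyer $1$ is not dominant, choose one or two buyers of value $1$ whose total demand $s$ satisfies $2\leq s\leq m$. Return the outcome selling them the items $j\in[s]$ at prices $p_j=q_j$.
\item If there are fewer than $4g$ low items, run ${\sf Test}({\bf X})$ for each canonical allocation vector $\bf X$. If some test succeeds, return the outcome found.
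\item Return the outcome selling only item $1$, to buyer $1$, at price $1$.
\end{enumerate}

\begin{theorem}\label{thm:relalg}
For $1\leq g\leq m/8$, Algorithm {\sf TwoWinners} returns an $(m-g)$-approximate solution for the {\sf RMPSD} with related valuations in time $16^g|I|^{O(1)}$. In particular, for every constant $c>0$, a factor $m-c\log m$ is achievable in polynomial time.
\end{theorem}

\begin{proof}
Step 2 tests at most $nm2^{4g}$ allocation vectors, which gives the running time.

If buyer $1$ is not dominant, then either some buyer of value $1$ has demand at least $2$, or two buyers of value $1$ have unit demand. So Step 1 is well defined. The outcomes of Steps 1 and 3 are envy-free, since the winners have utility zero and no buyer has positive utility for any item.

No envy-free outcome has revenue above $q(M)\leq m$. An outcome returned at Step 1 has revenue at least $q_1+q_2\geq 2q(M)/m$, so it is $(m/2)$-approximate. An outcome returned at Step 2 has revenue at least $5/4$, so it is $(4m/5)$-approximate. Both factors are below $m-g$. Finally, if Step 3 is reached, Lemmas~\ref{lem:good} and~\ref{lem:canonical} show that no envy-free outcome has revenue greater than $m-g$. In this case, a revenue of $1$ is enough.\qed
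\end{proof}

\section{Results for Unrelated Valuations}

Lemma~\ref{lem:canonical} relies on the fact that all buyers rank the items in the same way. In this section, we show that, without this property, only an additive constant can be saved on the factor $m$.

\subsection{Inapproximability Result}

An instance $I$ of {\sf Hitting Set} consists of a universe $M=[m]$, a family $\mathcal{F}$ of non-empty subsets of $M$, and an integer $k$. The question is whether some set of $k$ elements intersects every member of $\mathcal{F}$. The problem is {\sf NP}-complete~\cite{K72}, and it is {\sf W[2]}-complete with parameter $k$ (see~\cite{CFK15}). We may assume that $1\leq k\leq m-2$. Adding elements which belong to no member of $\mathcal{F}$ does not change the answer.

Let $s=m-k$ and $V=2m^2$. We build an instance $I'$ with item set $M$ and valuations $v_{ij}=V-\delta_{ij}$. The buyers are the following.
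\begin{itemize}
\item Buyer $1$ has demand $1$ and $\delta_{1j}=0$ for all $j$.
\item Buyer $2$ has demand $s-1$ and $\delta_{2j}=m+1$ for all $j$.
\item For each $F\in\mathcal{F}$, buyer $F$ has demand $s$, with $\delta_{Fj}=m+|F|-s$ for $j\in F$ and $\delta_{Fj}=m+|F|$ for $j\notin F$.
\item For each $s<t\leq m$, there is a {\em guard} $i$ with demand $t$ and $\delta_{ij}=m+1-t$ for all $j$.
\end{itemize}
All valuations are integers in $[V]$, and buyer $1$ is dominant. For each $F\in\mathcal{F}$ and each set $S$ of $s$ items, we have
\begin{equation}\label{eq:hit}
\frac 1s\sum_{j\in S}\delta_{Fj}=m+|F\setminus S|.
\end{equation}

\begin{lemma}\label{lem:hityes}
If $I$ has a positive answer, then $I'$ has an envy-free outcome of revenue greater than $(s-1)V$.
\end{lemma}

\begin{proof}
Let $S$ be the complement of a hitting set of size $k$. Sell one item of $S$ to buyer $1$ and the others to buyer $2$, all at price $V-(m+1)$. Every sold item gives utility $m+1$ to buyer $1$ and utility $0$ to buyer $2$. The guards have no bundle of sold items. The only such bundle for a buyer $F$ is $S$, and by (\ref{eq:hit}) its average utility is $1-|F\setminus S|\leq 0$. So the outcome is envy-free. Its revenue is $sV-s(m+1)>(s-1)V$.\qed
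\end{proof}

\begin{lemma}\label{lem:hitno}
If some envy-free outcome for $I'$ sells at least two items, then $I$ has a positive answer.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:two}, there is an envy-free outcome selling only an item $x$ to buyer $1$ and a bundle $T$ to some buyer $b$, with $u_b(T)=0$. Let $S=T\cup\{x\}$. Every buyer $i$ of demand $d_b+1$ is a loser, so $u_i(S)\leq 0$. Since $u_{ij}=u_{1j}-\delta_{ij}$ and $x$ is a best item for buyer $1$, we get
\begin{equation}\label{eq:avg}
\frac{1}{|S|}\sum_{j\in S}\delta_{ij}\ \geq\ \overline{u}_1(S)\ \geq\ \overline{u}_1(T)\ =\ \frac{1}{|T|}\sum_{j\in T}\delta_{bj}.
\end{equation}
If $b\neq 2$, then $s\leq d_b<m$ and $\delta_{bj}\geq m+1-d_b$ for all $j$. The guard $i$ of demand $d_b+1$ has $\delta_{ij}=m-d_b$ for all $j$, contradicting (\ref{eq:avg}).

Hence $b=2$ and $|S|=s$. For each $F\in\mathcal{F}$, (\ref{eq:hit}) and (\ref{eq:avg}) give $m+|F\setminus S|\geq m+1$. Thus $M\setminus S$ is a hitting set of size $k$.\qed
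\end{proof}

If $I$ has a negative answer, at most one item can be sold, and the revenue is at most $V$. Together with Lemma~\ref{lem:hityes}, this shows that approximating $I'$ within $s-1=m-(k+1)$ decides $I$.

\begin{theorem}\label{thm:unrelhard}
For the {\sf RMPSD} with unrelated valuations, even when all valuations are integers in $[2m^2]$, the following hold.
\begin{enumerate}
\item[(a)] For every $0<\epsilon<1$, there is no polynomial time $(m-m^\epsilon)$-approximation algorithm, unless ${\sf P}={\sf NP}$.
\item[(b)] For every computable, non-decreasing and unbounded $g:\mathbb{N}\to\mathbb{N}$, there is no polynomial time $(m-g(m))$-approximation algorithm, unless ${\sf FPT}={\sf W[2]}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), pad the universe until $m$ is large enough for the guarantee to apply and $m^\epsilon\geq k+1$. The reduction remains polynomial. For (b), pad it in the same way until $g(m)\geq k+1$. The number of added elements is bounded by a computable function $f(k)$. The approximation algorithm would then decide $I$ in time $(|I|+f(k))^{O(1)}$, placing {\sf Hitting Set} in {\sf FPT}.\qed
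\end{proof}

\subsection{The Approximation Algorithm}

By Lemma~\ref{lem:best}, Algorithm {\sf best} can lose a factor greater than $m-g$ only against outcomes leaving fewer than $g$ items unsold. For such outcomes, we can guess the set $S$ of sold items.

An envy-free outcome selling exactly $S$ is a Walrasian equilibrium of the market restricted to $S$. We can therefore use the classical description of equilibrium prices as optimal dual solutions of the configuration linear program, due to Bikhchandani and Mamer~\cite{BM97}. For a non-empty $S\subseteq M$, let $P(S)$ be the polytope of optimal solutions $({\bf p},{\bf z})$ to
$$\begin{array}{lll}
\min\ & p(S)+\sum_{i\in N}z_i & \\[1mm]
\textrm{s.t.} & z_i+p(T)\geq v_i(T)\quad & \textrm{for each } i\in N \textrm{ and each bundle } T\subseteq S \textrm{ for } i,\\
 & p_j\geq 0,\ z_i\geq 0 & \textrm{for each } j\in S \textrm{ and } i\in N.
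\end{array}$$
Items outside $S$ are given infinite price. We need the following form of that description.

\begin{lemma}[\cite{BM97}]\label{lem:dual}
Let $({\bf X},{\bf p}^*)$ be an envy-free outcome with $M({\bf X})=S$, and let $z^*_i=u_i(X_i,{\bf p}^*)$. Then $({\bf p}^*,{\bf z}^*)\in P(S)$. Moreover, every $({\bf p},{\bf z})\in P(S)$ satisfies $z_i=u_i(X_i,{\bf p})$ for each buyer $i$.
\end{lemma}

\begin{proof}
Every feasible solution satisfies $z_i+p(X_i)\geq v_i(X_i)$ for each buyer $i$, including the losers. Summing these inequalities shows that its cost is at least $\sum_iv_i(X_i)$. By envy-freeness, $({\bf p}^*,{\bf z}^*)$ is feasible, and it has exactly this cost. Hence it is optimal, and every optimal solution satisfies all the summed inequalities with equality.\qed
\end{proof}

The prices do not reveal which buyers of utility zero should win. For our purposes, however, it is enough to guess three of the winners.

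\begin{lemma}\label{lem:knownset}
Let $m\geq 3$. Given a non-empty $S\subseteq M$, one can compute in polynomial time an envy-free outcome of revenue at least $\frac{3}{2m}rev({\bf X},{\bf p}^*)$, for every envy-free outcome $({\bf X},{\bf p}^*)$ with $M({\bf X})=S$.
\end{lemma}

\begin{proof}
Compute a point of $P(S)$ maximizing $p(S)$ and one maximizing $\min_{j\in S}p_j$, and let $({\bf p},{\bf z})\in P(S)$ be their midpoint. If some price is zero, return the outcome selling nothing. Otherwise, let $N^+=\{i\in N:z_i>0\}$.

For each set $C$ of at most three buyers, consider the allocation vectors $\bf Y$ with $M({\bf Y})\subseteq S$ whose set of winners is $N^+\cup C$. If there are any, compute one which maximizes $\sum_iu_i(Y_i,{\bf p})$ and, subject to this, $p(M({\bf Y}))$. This is a transportation problem with a lexicographic linear objective, so it is solvable in polynomial time. Return the best envy-free outcome among the outcomes $({\bf Y},{\bf p})$ found and the one selling nothing.

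For the analysis, let $({\bf X},{\bf p}^*)$ be as in the statement. By Lemma~\ref{lem:dual}, ${\bf p}^*$ occurs in $P(S)$, so all entries of $\bf p$ are positive and $p(S)\geq p^*(S)/2$. The same lemma shows that all buyers of $N^+$ are winners in $\bf X$.

Let $C$ consist of the three winners of $\bf X$ with the largest payments $p(X_i)$, or of all the winners if there are fewer than three. Since there are at most $m$ winners, those in $C$ pay at least $3p(S)/m$. No bundle gives a buyer $i$ utility greater than $z_i$, and the restriction of $\bf X$ to $N^+\cup C$ gives each of these buyers exactly $z_i$. Therefore, the allocation vector $\bf Y$ computed for $C$ also gives each of them utility $z_i$, and
$$p(M({\bf Y}))\geq\sum_{i\in N^+\cup C}p(X_i)\geq\frac{3}{m}\,p(S)\geq\frac{3}{2m}\,rev({\bf X},{\bf p}^*).$$
Every loser of $\bf Y$ has $z_i=0$, and so has no bundle of positive utility. Hence $({\bf Y},{\bf p})$ is envy-free.\qed
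\end{proof}

Given a parameter $g$, Algorithm {\sf FewUnsold} runs Algorithm {\sf best}, runs the procedure of Lemma~\ref{lem:knownset} on every $S\subseteq M$ with $|S|>m-g$, and returns an outcome of highest revenue among those obtained.

\begin{theorem}\label{thm:unrelalg}
For $1\leq g\leq m/3$, Algorithm {\sf FewUnsold} returns an $(m-g)$-approximate solution for the {\sf RMPSD} with unrelated valuations in time $m^{g}|I|^{O(1)}$. In particular, for every constant $c>0$, a factor $m-c$ is achievable in polynomial time.
\end{theorem}

\begin{proof}
At most $m^{\lceil g\rceil}$ sets $S$ are examined, which gives the running time. Let $({\bf X},{\bf p})$ be any envy-free outcome selling some item. If $|M({\bf X})|\leq m-g$, then by Lemma~\ref{lem:best} Algorithm {\sf best} raises at least $rev({\bf X},{\bf p})/(m-g)$. Otherwise, $M({\bf X})$ is one of the examined sets, and Lemma~\ref{lem:knownset} gives a factor $2m/3\leq m-g$.\qed
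\end{proof}

\end{document}
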